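\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SN}{\mathsf{SN}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bN}{\mathbf{Nat}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\El}{\mathit{El}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\0}{\mathsf{0}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\nzero}{\mathsf{N}_0}
\newcommand{\none}{\mathsf{N}_1}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Inl}{\mathsf{Inl}}
\newcommand{\Inr}{\mathsf{Inr}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\lss}{\mathsf{less}}
\newcommand{\vect}{\mathsf{vec}}
\newcommand{\hd}{\mathsf{head}}
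\newcommand{\tl}{\mathsf{tail}}
\newcommand{\trim}{\mathsf{trim}}
\newcommand{\get}{\mathsf{get}}

\begin{document}

\title{A proof of strong normalisation using sequences of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong normalisation, $\lambda$-calculus, double negation shift, bar recursion, reducibility, reduced power}

\begin{abstract}
Coquand and Spiwack proved that Martin-L\"of type theory remains strongly normalising when a program for Spector's double negation shift is added. Their proof goes through an intersection type system, a reducibility argument for that system, a filter domain, and totality predicates on the domain. We show that a single reducibility argument is enough, if it is carried out on sequences of terms and each property is only required at all but finitely many indices. A short diagonal argument then takes the place of continuity. We use no domain, no auxiliary type system and no extension of the language, and the only result on rewriting that we quote is confluence.
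\end{abstract}

\maketitle

\section*{Introduction}

Spector \cite{Spector} interpreted classical analysis by adding bar recursion to G\"odel's system $T$. The usual reason why bar recursion terminates is indirect. From a divergent call one chooses an infinite sequence of values, regards it as a function, and observes that a functional can examine only finitely much of this function. In general no term denotes the function, so the argument cannot be run in the ordinary reducibility model. Tait \cite{Tait} and Vogel \cite{Vogel} therefore added infinite terms to the language, as did Berardi, Bezem and Coquand \cite{BBC} for their variant of bar recursion. Bezem \cite{Bezem} treated Spector's schema by a compactness argument. Berger \cite{Berger,Berger1} moved the argument into a domain. Coquand and Spiwack \cite{CS} simplified his method, and proved strong normalisation for dependent type theory with a program for the double negation shift \cite[Theorem 4.7]{CS}. Theirs is the simplest proof of this theorem that we know of. It has four stages: a theory of intersection types, a reducibility proof for these types, the construction of a domain of filters, and an interpretation of type theory by subsets of this domain.

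The contribution of this paper is a proof of the same theorem in which the first three stages are replaced by one elementary fact about reduction (Theorem \ref{safe}) and a diagonal argument (Lemma \ref{diagonal}). We interpret a type by a set of \emph{sequences of ordinary terms}, and ignore what happens at finitely many indices. A divergent call of the program yields a functional $K$ and better and better approximations $g_0,g_1,\dots$ of a total function, such that no $K\ g_m$ is strongly normalising. The diagonal $g$ of these approximations is total, and $K\ g$ is still not strongly normalising. This contradicts the totality of $K$. We never have to analyse how $K$ uses its argument.

Several ingredients come from earlier work. From \cite{CS} we take the system, the shape of the interpretation of types, the computation in Lemma \ref{extend}, and the choice of an infinite sequence of divergent calls, which is also in \cite{Berger1}. Theorem \ref{safe} belongs to the known theory of perpetual redexes \cite{BK,KOO}; we prove it directly. Hyland and Ong \cite{HO} already used a quotient of the strongly normalising terms as a model. Continuous functionals have been described by convergent sequences \cite{Scarpellini} and by nonstandard methods \cite{Normann,NPS}, and our diagonal argument is the familiar one for the saturation of reduced powers \cite{JO}. What we have not seen elsewhere is the use of a reduced power of the set of terms as a reducibility model, with saturation in the role of continuity.

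\section{The Untyped Language}\label{s:language}

Terms, taken up to $\alpha$-conversion, and patterns are given by
$$
M,N ::= x \mid \lambda x.M \mid M\ N \mid c \mid f
\qquad\qquad
p ::= x \mid c\ p_1\dots p_l
$$
Here $c$ ranges over \emph{constructors} and $f$ over \emph{defined constants}. Every constant has an arity, and in a pattern $l$ is the arity of $c$. We fix a set of rules $f\ p_1\dots p_k = M$, where $k$ is the arity of $f$ and the free variables of $M$ occur on the left. No variable is repeated in a left hand side, and the left hand sides of distinct rules do not unify. This section and the next apply to any such system.

A \emph{redex} is a term $(\lambda x.M)\ N$ or an instance of a left hand side. It has a unique contractum. We write $M\to N$ for the contraction of one redex anywhere in $M$, and $\sim$ for convertibility, the equivalence generated by $\to$. Square brackets denote capture-avoiding substitution. The rules together with $\beta$ form an orthogonal combinatory reduction system, so reduction is confluent \cite{KOR}: convertible terms have a common reduct.

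Let $\SN$ be the set of strongly normalising terms. It is closed under subterms. A term has finitely many redexes, so each $M\in\SN$ has a longest reduction, whose length we write $\nu(M)$.

\begin{definition}
A \emph{value} is a term $\lambda x.M$, or $c\ M_1\dots M_l$ with $l$ arbitrary, or $f\ M_1\dots M_l$ with $l$ less than the arity of $f$. A term is \emph{neutral} if it is in $\SN$ and does not reduce, in zero or more steps, to a value.
\end{definition}

A value is not a redex, and it reduces only to values.

\begin{lemma}\label{neutral}\leavevmode
\begin{enumerate}
\item If $c\ M_1\dots M_k\sim c'\ N_1\dots N_l$ then $c=c'$, $k=l$ and $M_j\sim N_j$ for all $j$. No neutral term is convertible to a value.
\item Variables are neutral. If $M$ is neutral and $N\in\SN$ then $M\ N$ is neutral.
\item Let $f$ have arity $k$ and let $M_1,\dots,M_k\in\SN$. Suppose that every rule for $f$ has a pattern $p_j$, headed by a constructor, such that $M_j$ is neutral or headed by a different constructor. Then $f\ M_1\dots M_k$ is neutral.
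\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from confluence. For (2), note that $M'\ N'$ can be a redex or a value only if $M'$ is a value. For (3), note that the hypothesis excludes every rule at the root and is preserved when the $M_j$ are reduced. So in both cases all reductions take place inside the given strongly normalising subterms, and no value is reached.
\end{proof}

\section{Sequences for strong normalisation}\label{s:sequences}

\subsection{Safe Conversion}

\begin{definition}
A redex $(\lambda x.M)\ N$ is \emph{safe} if $N\in\SN$, and a redex $f\ N_1\dots N_k$ is \emph{safe} if $N_1,\dots,N_k\in\SN$. \emph{Safe conversion} $\approx$ is the least equivalence relation that relates each safe redex to its contractum, and such that $M\approx M'$ and $N\approx N'$ imply $M\ N\approx M'\ N'$.
\end{definition}

We do not close $\approx$ under abstraction. The next theorem would then fail, as one sees by applying $\lambda x.(\lambda y.z)\ (x\ x)$ and $\lambda x.z$ to $\lambda x.x\ x$.

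\begin{theorem}\label{safe}
Let $M\approx N$. Then $M\sim N$. If $M$ is strongly normalising, or neutral, then so is $N$.
\end{theorem}

\begin{proof}
Clearly $M\sim N$. By Lemma \ref{neutral}(1), the assertion on neutral terms follows from the one on $\SN$.

Call $P,Q$ the \emph{components} of a redex $(\lambda x.P)\ Q$, and $N_1,\dots,N_k$ those of a redex $f\ N_1\dots N_k$. Write $R'$ for the contractum of a redex $R$. We prove the following claim.
\begin{quote}
Let each of $z_1,\dots,z_n$ have exactly one free occurrence in $C$, and let $R_1,\dots,R_n$ be redexes with components in $\SN$. If $C[\vec R']\in\SN$ then $C[\vec R]\in\SN$.
\end{quote}
The $z_j$ may be taken fresh for $\vec R$. Let $w(R)$ be $1$ plus the sum of $\nu$ over the components of $R$. We use lexicographic induction on $\bigl(\nu(C[\vec R']),\ \sum_j w(R_j)\bigr)$, and show that every one-step reduct of $C[\vec R]$ is in $\SN$.
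\begin{itemize}
\item The step is inside a component of $R_j$. Patterns are linear and built from constructors, so $R_j$ becomes a redex for the same rule, whose contractum is $R'_j$ or a reduct of it. The first measure does not increase and the second decreases.
\item The step contracts $R_j$. We replace $z_j$ by $R'_j$ in $C$ and remove $R_j$ from the list. The first measure is unchanged and the second decreases.
\item The step contracts a redex whose root lies in $C$. The proper subterms that make a term a redex are an abstraction, or the partial applications of $f$ and the constructor-headed parts of the patterns. These are all values, and no $R_j$ is a value. By left linearity, the redex is therefore already present in $C$. So the reduct is $C_1[\vec R]$ with $C\to C_1$, and $C[\vec R']\to C_1[\vec R']$. We rename apart the occurrences of the $z_j$ in $C_1$, repeating or dropping the $R_j$ accordingly. The first measure decreases.
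\end{itemize}
This proves the claim.

Now $\approx$ is the equivalence generated by the pairs $C[R]$, $C[R']$, where $R$ is safe and $C$ has one hole, not under a $\lambda$. If $C[R]\in\SN$ then its reduct $C[R']$ is in $\SN$. Conversely let $C[R']\in\SN$, so that $R'\in\SN$. The components of $R$ are in $\SN$, by safety and because $P[Q]\in\SN$ implies $P\in\SN$. The claim gives $C[R]\in\SN$.
\end{proof}

\subsection{Sequences of Terms}

Let $\DD$ be the set of all sequences $a=(a(i))_{i\in\mathbb N}$ of terms. We call them \emph{elements}, and identify a term with the corresponding constant sequence. ``Almost all'' means all but finitely many.

\begin{definition}
For $a,b\in\DD$ we write $a\approx b$ if $a(i)\approx b(i)$ for almost all $i$, and likewise for $\sim$. We put
\begin{align*}
\cS &= \{a \mid a(i)\in\SN \text{ for almost all } i\},\\
\cN &= \{a \mid a(i) \text{ is neutral for almost all } i\}.
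\end{align*}
\end{definition}

Application of elements is pointwise. An \emph{environment} $\rho$ maps variables to elements, and $M\rho$ is the element whose $i$th term is obtained from $M$ by substituting $\rho(x)(i)$ for each free variable $x$. An expression with elements as parameters, such as $\lambda x.a\ (\s\ x)$, is read in the same way. Pointwise, $M\sim N$ implies $M\rho\sim N\rho$, and we have
\begin{align}
(\lambda x.M)\rho\ \ a &\approx M(\rho,x:=a) &&\text{if } a\in\cS, \tag{$\beta$}\\
(f\ p_1\dots p_k)\rho &\approx M\rho &&\text{if } f\ p_1\dots p_k=M \text{ is a rule and all } p_j\rho\in\cS. \tag{$\iota$}
\end{align}
A finite intersection of cofinite sets is cofinite. Hence Lemma \ref{neutral} and Theorem \ref{safe} hold for elements, with $\cS$ and $\cN$ in place of the strongly normalising and the neutral terms. For the same reason $\approx$ and $\sim$ are equivalence relations on $\DD$ compatible with application. Note also that $a\ b\in\cS$ implies $a,b\in\cS$.

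\begin{definition}
A \emph{candidate} is a set $X$, closed under $\approx$, with $\cN\subseteq X\subseteq\cS$.
\end{definition}

By Theorem \ref{safe}, $\cS$ is a candidate, and so is
$$\langle Y\rangle=\cN\cup\{a\mid a\approx b \text{ for some } b\in Y\}$$
for any $Y\subseteq\cS$. From now on the constructors include $\0$, $\s$, $\Inl$, $\Inr$ and $\Pair$. We write $(a,b)$ for $\Pair\ a\ b$ and $\num q$ for $\s^q\ \0$. For candidates $X$, $Y$ and $Y_a$ $(a\in X)$ we define
\begin{align*}
\bN &= \langle\{\s^q\ z\mid q\in\mathbb N,\ z\in\cN\cup\{\0\}\}\rangle,\\
X+Y &= \langle\{\Inl\ a\mid a\in X\}\cup\{\Inr\ b\mid b\in Y\}\rangle,\\
X\times Y &= \langle\{(a,b)\mid a\in X,\ b\in Y\}\rangle,\\
\textstyle\prod_{a\in X}Y_a &= \{w\mid w\ a\in Y_a \text{ for all } a\in X\}.
\end{align*}
These are candidates. The last one is contained in $\cS$ because $X$ is nonempty, it contains $\cN$ by Lemma \ref{neutral}(2), and it is closed under $\approx$ by compatibility with application. In the definition of $\bN$ it is essential that $q$ does not depend on the index $i$.

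\subsection{The Diagonal Lemma}

The following lemma is our only reason for using sequences.

\begin{lemma}\label{diagonal}
Let $K,g_0,g_1,\dots,u_0,u_1,\dots$ be elements. Say that an element $g$ is \emph{correct at $q$} if $g\ \num q\approx u_q$ and $g\ (\s^q\ z)\in\cN$ for all $z\in\cN$. Suppose that, for each $m$, we have $K\ g_m\notin\cS$ and $g_m$ is correct at all $q<m$. Then there is an element $g$, correct at every $q$, with $K\ g\notin\cS$.
\end{lemma}

\begin{proof}
Let $\mathcal G_{q,i}$ be the set of terms $G$ such that $G\ \num q\approx u_q(i)$ and $G\ (\s^q\ Z)$ is neutral for every neutral term $Z$. An element $g$ is correct at $q$ if and only if $g(i)\in\mathcal G_{q,i}$ for almost all $i$. For ``only if'', observe that counterexamples $Z$ at infinitely many indices, completed by a variable at the other indices, would form a counterexample $z\in\cN$.

For each $m$ there are infinitely many $i$ with $K(i)\ g_m(i)\notin\SN$. So we can choose $i_0<i_1<\cdots$ such that
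$$
K(i_m)\ g_m(i_m)\notin\SN,
\qquad
g_m(i)\in\mathcal G_{q,i}\ \text{ for all } q<m \text{ and } i\geq i_m.
$$
Put $g(i)=g_m(i)$ for $i_m\leq i<i_{m+1}$, and $g(i)=\0$ for $i<i_0$. The indices $i_m$ show that $K\ g\notin\cS$. For each $q$ we have $g(i)\in\mathcal G_{q,i}$ for all $i\geq i_{q+1}$.
\end{proof}

\section{Type Theory with Spector's Double Negation Shift}\label{s:system}

We now recall the system of \cite{CS}, a version of Martin-L\"of's type theory \cite{ML} with one universe $\UU$.

\subsection{General Rules}

The constructors are $\UU,\nat,\nzero,\none,\0$ of arity 0, $\s,\Inl,\Inr$ of arity 1, and $+,\times,\Fun,\Pair$ of arity 2. The product $\Pi x{:}A.B$ is the term $\Fun\ A\ (\lambda x.B)$, written $A\to B$ when $x$ is not free in $B$. The variables declared in a context are distinct. The judgements $\Gamma\vdash$, $\Gamma\vdash A$ and $\Gamma\vdash M:A$ are generated by the following rules.
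\begin{gather*}
\frac{}{\vdash}\qquad
\frac{\Gamma\vdash A}{\Gamma,x{:}A\vdash}\qquad
\frac{\Gamma\vdash}{\Gamma\vdash\UU}\qquad
\frac{\Gamma\vdash A:\UU}{\Gamma\vdash A}\qquad
\frac{\Gamma,x{:}A\vdash B}{\Gamma\vdash\Pi x{:}A.B}
\\[2mm]
\frac{(x{:}A)\in\Gamma\quad\Gamma\vdash}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x.M:\Pi x{:}A.B}\qquad
\frac{\Gamma\vdash N:\Pi x{:}A.B\quad\Gamma\vdash M:A}{\Gamma\vdash N\ M:B[M]}
\\[2mm]
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B\quad A\sim B}{\Gamma\vdash M:B}\qquad
\frac{\Gamma\vdash A:\UU\quad\Gamma,x{:}A\vdash B:\UU}{\Gamma\vdash\Pi x{:}A.B:\UU}
\end{gather*}
Constants are typed by \emph{declarations} $h:A\ [x_1{:}A_1,\dots,x_n{:}A_n]$, in which the $A_j$ are closed. Such a declaration lets us infer $\Gamma\vdash h:A[M_1,\dots,M_n]$ from $\Gamma\vdash$ and the judgements $\Gamma\vdash M_j:A_j$.

\subsection{The Constants}

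The constructors are declared by
\begin{gather*}
\nat,\nzero,\none:\UU\qquad \0:\nat\qquad \0:\none\qquad \s:\nat\to\nat\qquad (+),(\times):\UU\to\UU\to\UU\\
\Inl:A\to A+B\qquad \Inr:B\to A+B\qquad \Pair:A\to B\to A\times B\qquad [A,B:\UU]
\end{gather*}
The auxiliary defined constants have the following declarations and rules.\footnote{We correct three misprints of \cite{CS}: the type of $\s$, the names of the variables in the rules for $\Rec$, and a missing argument $p$ in the second rule for $\trim$.}
{\allowdisplaybreaks
\begin{align*}
&\exit:\nzero\to A\ \ [A:\UU] \qquad\text{(arity 1, no rule)}\\[1mm]
&\neg:\UU\to\UU\\*
&\qquad \neg\ A = A\to\nzero\\[1mm]
&\Rec:C\ \0\to(\Pi n{:}\nat.C\ n\to C\ (\s\ n))\to\Pi n{:}\nat.C\ n\ \ [C:\nat\to\UU]\\*
&\qquad \Rec\ a\ b\ \0=a\qquad \Rec\ a\ b\ (\s\ x)=b\ x\ (\Rec\ a\ b\ x)\\[1mm]
&(\leq):\nat\to\nat\to\UU\\*
&\qquad (\0\leq n)=\none\qquad(\s\ x\leq\0)=\nzero\qquad(\s\ x\leq\s\ n)=(x\leq n)\\[1mm]
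&\lss:\Pi x{:}\nat.\Pi n{:}\nat.(\s\ x\leq n)+(n\leq x)\\*
&\qquad \lss\ x\ \0=\Inr\ \0\qquad\lss\ \0\ (\s\ n)=\Inl\ \0\qquad\lss\ (\s\ x)\ (\s\ n)=\lss\ x\ n\\[1mm]
&\vect:(\nat\to\UU)\to\nat\to\UU\\*
&\qquad \vect\ B\ \0=\none\qquad\vect\ B\ (\s\ x)=(\vect\ B\ x)\times B\ x\\[1mm]
&\hd:\Pi x{:}\nat.\vect\ B\ (\s\ x)\to B\ x\ \ [B:\nat\to\UU]\\*
&\qquad \hd\ x\ (v,u)=u\\[1mm]
&\tl:\Pi x{:}\nat.\vect\ B\ (\s\ x)\to\vect\ B\ x\ \ [B:\nat\to\UU]\\*
&\qquad \tl\ x\ (v,u)=v\\[1mm]
&T:(\nat\to\UU)\to\UU\\*
&\qquad T\ P=\Pi k{:}\nat.P\ (\s\ k)\to P\ k\\[1mm]
&\trim:\Pi n{:}\nat.\Pi m{:}\nat.(n\leq m)\to\Pi P{:}\nat\to\UU.\,T\ P\to P\ m\to P\ n\\*
&\qquad \trim\ \0\ \0\ p\ P\ h\ v=v\\*
&\qquad \trim\ \0\ (\s\ m)\ p\ P\ h\ v=\trim\ \0\ m\ p\ P\ h\ (h\ m\ v)\\*
&\qquad \trim\ (\s\ n)\ \0\ p\ P\ h\ v=\exit\ p\\*
&\qquad \trim\ (\s\ n)\ (\s\ m)\ p\ P\ h\ v=\trim\ n\ m\ p\ (\lambda x.P\ (\s\ x))\ (\lambda x.h\ (\s\ x))\ v\\[1mm]
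&\get:\Pi B{:}\nat\to\UU.\Pi n{:}\nat.\Pi x{:}\nat.(\s\ x\leq n)\to\vect\ B\ n\to B\ x\\*
&\qquad \get\ B\ n\ x\ p\ v=\hd\ x\ (\trim\ (\s\ x)\ n\ p\ (\vect\ B)\ \tl\ v)
\end{align*}
The last two constants perform the bar recursion.
\begin{align*}
&\Phi:\Pi B{:}\nat\to\UU.(\Pi n{:}\nat.\neg\neg(B\ n))\to\neg(\Pi n{:}\nat.B\ n)\to\Pi n{:}\nat.\neg(\vect\ B\ n)\\*
&\Psi:\Pi B{:}\nat\to\UU.(\Pi n{:}\nat.\neg\neg(B\ n))\to\neg(\Pi n{:}\nat.B\ n)\to{}\\*
&\qquad\qquad\Pi n{:}\nat.\vect\ B\ n\to\Pi x{:}\nat.(\s\ x\leq n)+(n\leq x)\to B\ x\\[1mm]
&\qquad\Phi\ B\ H\ K\ n\ v=K\ (\lambda x.\Psi\ B\ H\ K\ n\ v\ x\ (\lss\ x\ n))\\*
&\qquad\Psi\ B\ H\ K\ n\ v\ x\ (\Inl\ p)=\get\ B\ n\ x\ p\ v\\*
&\qquad\Psi\ B\ H\ K\ n\ v\ x\ (\Inr\ p)=\exit\ (H\ n\ (\lambda y.\Phi\ B\ H\ K\ (\s\ n)\ (v,y)))
\end{align*}}%
The term $\lambda B.\lambda H.\lambda K.\Phi\ B\ H\ K\ \0\ \0$ inhabits the double negation shift
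$$\Pi B{:}\nat\to\UU.(\Pi n{:}\nat.\neg\neg(B\ n))\to\neg\neg(\Pi n{:}\nat.B\ n).$$

We need one computation, the counterpart of \cite[Lemma 3.1]{CS}. Its second part says that extending a vector does not change its earlier entries.

\begin{lemma}\label{extend}
Let $n=\s^{q+1}\ d$ with $d\in\cS$.
\begin{enumerate}
\item We have $\lss\ \num q\ n\approx\Inl\ \0$, and $\lss\ (\s^q\ z)\ n\in\cN$ for all $z\in\cN$.
\item If $v,y\in\cS$ and $\vect\ B\ \num j\in\cS$ for all $j$, then
$$\get\ B\ (\s\ n)\ \num q\ \0\ (v,y)\approx\get\ B\ n\ \num q\ \0\ v.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\cS$ we have $\lss\ (\s^q\ z)\ n\approx\lss\ z\ (\s\ d)$. Part (1) follows by $(\iota)$ if $z=\0$, and by Lemma \ref{neutral}(3) if $z\in\cN$.

For (2), put $P_0=\vect\ B$, $h_0=\tl$, $P_{j+1}=\lambda x.P_j\ (\s\ x)$ and $h_{j+1}=\lambda x.h_j\ (\s\ x)$. For $a\in\cS$ we get $P_j\ a\approx\vect\ B\ (\s^j\ a)$ and $h_j\ a\approx\tl\ (\s^j\ a)$ from $(\beta)$. Taking $a=\0$ shows that $P_j,h_j\in\cS$, and $B\in\cS$ as well. So $(\iota)$ applies and gives, with $r=q+1$,
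\begin{align*}
\trim\ \num r\ (\s\ n)\ \0\ P_0\ h_0\ (v,y)
&\approx\trim\ \0\ (\s\ d)\ \0\ P_r\ h_r\ (v,y)\\
&\approx\trim\ \0\ d\ \0\ P_r\ h_r\ (h_r\ d\ (v,y))\\
&\approx\trim\ \0\ d\ \0\ P_r\ h_r\ v\\
&\approx\trim\ \num r\ n\ \0\ P_0\ h_0\ v.
\end{align*}
Apply $\hd\ \num q$ to both ends and use the rule for $\get$.
\end{proof}

\section{The sequence model and strong normalisation}

\subsection{Construction of the Model}

We define the interpretation of types as an inductive relation, in the manner of Allen \cite{Allen}.

\begin{definition}
Let $\Downarrow_0$ be the least relation $\Downarrow$ between elements and candidates such that
\begin{itemize}
\item $A\Downarrow\cS$ if $A\sim\nzero$, or $A\sim\none$, or $A\sim z$ for some $z\in\cN$;
\item $A\Downarrow\bN$ if $A\sim\nat$;
\item $A\Downarrow X_1+X_2$ if $A\sim A_1+A_2$ with $A_1\Downarrow X_1$ and $A_2\Downarrow X_2$, and likewise for $\times$;
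\item $A\Downarrow\prod_{a\in X}Y_a$ if $A\sim\Fun\ A_1\ F$ with $A_1\Downarrow X$ and $F\ a\Downarrow Y_a$ for all $a\in X$.
\end{itemize}
Call $A$ a \emph{small type} if $A\Downarrow_0X$ for some $X$. The set $\bU$ of small types that lie in $\cS$ is a candidate. Let $\Downarrow_1$ be the least relation satisfying the same clauses and also
\begin{itemize}
\item $A\Downarrow\bU$ if $A\sim\UU$.
\end{itemize}
It contains $\Downarrow_0$. Call $A$ a \emph{type} if $A\Downarrow_1X$ for some $X$.
\end{definition}

By the form of the clauses, both relations are closed under $\sim$ on the left.

\begin{lemma}\label{unique}
If $A\Downarrow_1X$ and $A'\Downarrow_1X'$ and $A\sim A'$, then $X=X'$.
\end{lemma}

\begin{proof}
We use induction on $A\Downarrow_1X$. By Lemma \ref{neutral}(1), the two statements come from the same clause, with convertible constituents. In the clause for $\Fun$, the induction hypothesis shows first that the domains agree, and then, as $F\ a\sim F'\ a$, that the families agree. The other cases are immediate.
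\end{proof}

We write $\El(A)$ for the candidate thus attached to a type $A$. The statement $a\in\El(A)$ is always meant to include that $A$ is a type.

\begin{lemma}\label{product}
Put $Q=(\Pi x{:}A.B)\rho$ and $B_a=B(\rho,x:=a)$. Then $Q$ is a type if and only if $A\rho$ is a type and $B_a$ is a type for all $a\in\El(A\rho)$. In this case, with $a$ ranging over $\El(A\rho)$:
\begin{enumerate}
\item $\El(Q)=\prod_a\El(B_a)$;
\item if $A\rho$ and all $B_a$ are in $\cS$, or are in $\bU$, then so is $Q$;
\item if $M(\rho,x:=a)\in\El(B_a)$ for all $a$, then $(\lambda x.M)\rho\in\El(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q=\Fun\ (A\rho)\ F$, where $F\ a\approx B_a$ for $a\in\cS$ by $(\beta)$. By Lemma \ref{neutral}(1), only the clause for $\Fun$ can apply to $Q$, and only with constituents convertible to $A\rho$ and $F$. This gives the equivalence and (1). The same clause shows that $Q$ is small if $A\rho$ and all $B_a$ are. If $B_a\in\cS$ for a variable $a$, then $F\ a\in\cS$ and so $F\in\cS$. This gives (2). Part (3) follows from (1) and $(\beta)$.
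\end{proof}

\subsection{Soundness}

An environment $\rho$ \emph{satisfies} $\Gamma$ if $\rho(x)\in\El(A\rho)$ for every $x{:}A$ in $\Gamma$. A declaration $h:A\ [\Delta]$ is \emph{total} if $h\in\El(A\rho)$ for all $\rho$ satisfying $\Delta$.

\begin{theorem}\label{sound}
Suppose that all declarations are total, and let $\rho$ satisfy $\Gamma$. If $\Gamma\vdash A$, then $A\rho$ is a type and lies in $\cS$. If $\Gamma\vdash M:A$, then $M\rho\in\El(A\rho)$.
\end{theorem}

\begin{proof}
We use induction on the height of the derivation. Three rules have a premise in a context $\Gamma,x{:}A$. By inspection of the rules, a derivation of this premise contains one of $\Gamma\vdash A$, and $x$ is not free in $\Gamma$ or $A$. Hence $A\rho$ is a type in $\cS$, and $(\rho,x:=a)$ satisfies $\Gamma,x{:}A$ for each $a\in\El(A\rho)$. These three rules now follow from Lemma \ref{product}.

The application rule follows from Lemma \ref{product}(1), since $B[M]\rho=B(\rho,x:=M\rho)$. The conversion rule follows from Lemma \ref{unique}. For a declaration $h:A\ [\Delta]$, the environment $x_j\mapsto M_j\rho$ satisfies $\Delta$, and we use totality. The rule for variables holds by the assumption on $\rho$. The two remaining rules hold because $\UU$ is a type in $\cS$ and $\El(\UU)=\bU$ consists of types in $\cS$.
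\end{proof}

\subsection{Strong Normalisation via Diagonalisation}

It remains to prove that the declarations are total. We take them in the order in which they were listed. Each declared type is built by products from $\UU$ and from expressions that lie in $\bU$ by the totality of earlier constants. So it is a type by Lemma \ref{product}. By the same lemma, we have to show that the constant sends arguments in the candidates of the argument types into the candidate of the result type.

Such arguments are in $\cS$, so $(\iota)$ is available. The statement to be proved does not change when an argument is replaced by a $\approx$-equivalent one. We may therefore assume that an argument in $\bN$ is $\s^q\ z$ with $z\in\cN\cup\{\0\}$, and argue by induction on $q$. Likewise, we may assume that an argument in $X+Y$ or $X\times Y$ is in $\cN$ or is one of the generators $\Inl\ a$, $\Inr\ b$, $(a,b)$. No pattern in our rules has nested constructors. So for such arguments either a rule applies, or the result lies in $\cN$ by Lemma \ref{neutral}(3), and hence in every candidate. Thus for a defined constant \emph{only the right hand sides of the rules need to be checked}.

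\begin{lemma}\label{auxiliary}
The declarations of all constants other than $\Phi$ and $\Psi$ are total. Moreover $\El(x\leq n)=\cS$ for all $x,n\in\bN$.
\end{lemma}

\begin{proof}
For the constructors this is read off from the definitions, and $\exit$ has no rule.
\begin{itemize}
\item For $\neg$ and $T$, the right hand side is in $\bU$ by Lemma \ref{product}(2). Note that $w\in\El(\neg A)$ means $w\ a\in\cS$ for all $a\in\El(A)$.
\item For $\Rec$ we use induction on the last argument. We have $a\in\El(C\ \0)$, and $b\ x$ maps $\El(C\ x)$ into $\El(C\ (\s\ x))$.
\item By induction on $x$, the element $x\leq n$ is in $\cN$ or is $\approx$-equivalent to $\nzero$ or $\none$. So it lies in $\bU$, and its candidate is $\cS$.
\item The candidate of the result type of $\lss$ is therefore always $\cS+\cS$. It contains $\Inl\ \0$ and $\Inr\ \0$, and we conclude by induction on $n$.
\item For $\vect$ we use induction on the last argument and the totality of $\times$. We obtain $\El(\vect\ B\ (\s\ x))=\El(\vect\ B\ x)\times\El(B\ x)$, which settles $\hd$ and $\tl$.
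\item For $\trim$ we use induction on the second argument, letting the others vary. The condition on $p$ is always $p\in\cS$. The first rule is immediate. In the second, $h\ m\ v\in\El(P\ m)$ and the induction hypothesis applies. In the third, $\exit\ p\in\cN$. In the fourth, put $P'=\lambda x.P\ (\s\ x)$ and $h'=\lambda x.h\ (\s\ x)$. By $(\beta)$ we have $P'\in\El(\nat\to\UU)$, $h'\in\El(T\ P')$ and $v\in\El(P'\ m)$. By induction, the right hand side is in $\El(P'\ n)=\El(P\ (\s\ n))$.
\item For $\get$, we have $\vect\ B\in\El(\nat\to\UU)$ and $\tl\in\El(T\ (\vect\ B))$. So the call of $\trim$ is in $\El(\vect\ B\ (\s\ x))$, and $\hd\ x$ sends it into $\El(B\ x)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{bar}
The declarations of $\Phi$ and $\Psi$ are total.
\end{theorem}

\begin{proof}
Fix $B\in\El(\nat\to\UU)$, $H\in\El(\Pi n{:}\nat.\neg\neg(B\ n))$ and $K\in\El(\neg(\Pi n{:}\nat.B\ n))$. Put $X=\prod_{x\in\bN}\El(B\ x)$, so that $K\ g\in\cS$ for all $g\in X$.

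A \emph{state} $(n;v)$ consists of $n\in\bN$ and $v\in\El(\vect\ B\ n)$. Its \emph{extensions} are the states $(\s\ n;(v,y))$ with $y\in\El(B\ n)$. It is \emph{bad} if $\Phi\ B\ H\ K\ n\ v\notin\cS$. We first observe:
\begin{itemize}
\item[$(*)$] If no extension of $(n;v)$ is bad, then $\Psi\ B\ H\ K\ n\ v\ x\ e\in\El(B\ x)$ for all $x\in\bN$ and $e\in\cS+\cS$.
\end{itemize}
For $e=\Inl\ p$ this is the totality of $\get$. For $e=\Inr\ p$, the hypothesis says that $k=\lambda y.\Phi\ B\ H\ K\ (\s\ n)\ (v,y)$ is in $\El(\neg(B\ n))$. Hence $H\ n\ k\in\cS$ and $\exit\ (H\ n\ k)\in\cN$.

It suffices to show that no state is bad: this is the totality of $\Phi$, and by $(*)$ it implies that of $\Psi$. For a state $(n;v)$ put
$$g_{n,v}=\lambda x.\Psi\ B\ H\ K\ n\ v\ x\ (\lss\ x\ n),\qquad\text{so that}\qquad\Phi\ B\ H\ K\ n\ v\approx K\ g_{n,v}.$$
If no extension of $(n;v)$ is bad, then $g_{n,v}\in X$ by $(*)$ and the totality of $\lss$, and so $(n;v)$ is not bad. Thus every bad state has a bad extension.

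Suppose that there is a bad state $(n_0;v_0)$. By dependent choice we get bad states $(n_m;v_m)$ with $n_m=\s^m\ n_0$ and $v_{m+1}=(v_m,y_m)$. Put
$$g_m=g_{n_m,v_m},\qquad u_q=\get\ B\ n_{q+1}\ \num q\ \0\ v_{q+1}.$$
Then $K\ g_m\notin\cS$, and $u_q\in\El(B\ \num q)$ because $\get$ is total. Let $q<m$. By Lemma \ref{extend}(1), followed by $m-q-1$ uses of Lemma \ref{extend}(2),
$$g_m\ \num q\approx\get\ B\ n_m\ \num q\ \0\ v_m\approx u_q.$$
By Lemmas \ref{extend}(1) and \ref{neutral}(3), we also have $g_m\ (\s^q\ z)\in\cN$ for all $z\in\cN$.

Lemma \ref{diagonal} now gives an element $g$ with $K\ g\notin\cS$, such that $g\ \num q\approx u_q$ and $g\ (\s^q\ z)\in\cN$ for all $q$ and all $z\in\cN$. Every $x\in\bN$ is $\approx$-equivalent to some $\num q$ or to some $\s^q\ z$ with $z\in\cN$. In both cases $g\ x\in\El(B\ x)$. Hence $g\in X$ and $K\ g\in\cS$, a contradiction.
\end{proof}

We arrive at the theorem of Coquand and Spiwack, who state it for the empty context.

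\begin{theorem}\label{main}
In the type theory of Section \ref{s:system}, $\Gamma\vdash A$ implies $A\in\SN$, and $\Gamma\vdash M:A$ implies $M\in\SN$.
\end{theorem}

\begin{proof}
By Lemma \ref{auxiliary} and Theorem \ref{bar}, Theorem \ref{sound} applies. Let $\rho$ map each variable to itself, as a constant sequence. For each initial segment $\Gamma',x{:}B$ of $\Gamma$ we have $\Gamma'\vdash B$. If $\rho$ satisfies $\Gamma'$, then $B\rho$ is a type and $\rho(x)\in\cN\subseteq\El(B\rho)$. By induction, $\rho$ satisfies $\Gamma$. So the constant sequence $A$, respectively $M$, lies in $\cS$, which means that the term is strongly normalising.
\end{proof}

\section*{Conclusion}

In \cite{CS} the filter domain provides three things: a criterion for strong normalisation, equations with which to verify the constants, and continuity. In the sequence model the first holds by definition, the second is Theorem \ref{safe}, and the third is replaced by Lemma \ref{diagonal}. The neutral elements play the part of the top element of the domain. Formal neighbourhoods, their inclusion relation, the intersection typing rules and their adequacy are not needed. We have accordingly not reproved the results of \cite{CS} about the filter domain itself, which give a denotational semantics of independent interest.

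The method remains modular. Sections \ref{s:language} and \ref{s:sequences} and Theorem \ref{sound} do not depend on the particular rules or declarations. To add a defined constant with left linear, mutually disjoint rules, one only has to prove its declaration total.

As in \cite{CS}, the argument for $\Phi$ uses classical logic and dependent choice. One may think of the diagonal element as reading its values from a vector of nonstandard length, while $\bN$ contains only standard numbers. No ultrafilter or transfer principle is needed to make this precise, since the cofinite sets suffice.

\end{document}
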